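\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\interior}{Int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Xn}{\mathcal{X}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\journal{ }

\begin{document}

\begin{frontmatter}

\title{A short proof of the Hausdorff rates for data-driven estimation of density level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez-Casal and Saavedra-Nieves estimate a density level set by the $r$-convex hull of the sample points of high estimated density. Their radius $r$ is a fixed fraction of the largest one for which the hull avoids the points of low estimated density. We give a short, self-contained proof of their rates, in Hausdorff distance and in measure, uniformly in the level. Convergence of the selected radius is not needed. A comparison of three distances along a normal line shows that every separating radius bounded away from zero attains the rates, including the largest one. A condition on the kernel bias that the original proof relies on is made explicit, and an example shows that it cannot be dropped.
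\end{abstract}

\begin{keyword}
Density level sets \sep $r$-convex hull \sep smoothing parameter \sep convergence rates
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

Let $\Xn=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample from a density $f$ on $\R^d$, with law $\Prob$. The aim is to recover the level set
\[
G(t)=\{x\in\R^d: f(x)\geq t\},\qquad t>0 .
\]
Its connected components serve as clusters \cite{har}, and its complement as a region of outliers, in the spirit of \cite{dev}. When a probability content $1-\tau$ is prescribed instead of a level, the target is $L(\tau)=G(f_\tau)$, where $f_\tau=\sup\{t>0:\Prob(G(t))\geq 1-\tau\}$.

The available estimators form three families. \emph{Plug-in} estimators \cite{cad} threshold a density estimate, usually
\[
f_n(x)=\frac{1}{nh^d}\sum_{i=1}^n K\left(\frac{x-X_i}{h}\right).
\]
\emph{Excess mass} estimators \cite{pol,tsy} optimize over a class of shapes. \emph{Hybrid} estimators, such as Walther's granulometric smoothing \cite{wal}, label the sample by means of $f_n$ and then fit a shape to the labels.

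The shape used here is the $r$-convex hull. Write $B_r(z)$ and $B_r[z]$ for the open and closed balls, and $\oplus$ for Minkowski addition. The hull $C_r(A)$ is what remains of $\R^d$ after removing every ball $B_r(z)$ disjoint from $A$. It increases with $r$, because an open ball is a union of open balls of any smaller radius. We set $C_\infty(A)=\bigcup_{r>0}C_r(A)$. Errors are measured by
\[
d_H(A,A')=\max\Big\{\sup_{x\in A}d(x,A'),\ \sup_{x\in A'}d(x,A)\Big\},\qquad d_\mu(A,A')=\mu(A\triangle A'),
\]
where $\mu$ is Lebesgue measure.

Rodr\'iguez-Casal and Saavedra-Nieves \cite{rs14,rs19} choose $r$ from the data. Their main result, Theorem 3.2 in \cite{rs19}, is that the resulting hull converges to $G(t)$ almost surely, uniformly in $t$, at the rate
\begin{equation}\label{rate}
a_n=\max\left\{\left(\frac{\log n}{n}\right)^{p/(d+2p)},\left(\frac{\log n}{n}\right)^{2/(d+1)}\right\},
\end{equation}
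where $p$ is the smoothness of $f$. They also relate this rate to the minimax bounds of \cite{mam}. Their proof first establishes that the largest separating radius converges, uniformly in $t$, to the largest radius $r_0(t)$ for which $G(t)$ is its own hull. That step takes six auxiliary results on the construction of balls and a covering argument in $t$. The radius is then multiplied by a factor $\nu<1$ to bring it below $r_0(t)$, and several results of \cite{wal} supply the rate. Later work also keeps the radius below a population value. Bol\'on, Crujeiras and Rodr\'iguez-Casal \cite{bol} do so for granulometric smoothing on manifolds. By their account, the journal article \cite{rs22} does so with a different selector, based on $\nabla f$. The statement treated here is the one in \cite{rs19}.

Our proof never compares the radius with $r_0(t)$. Suppose that a point $x$ of the hull lies outside $G(t)$. Near the foot of the normal through $x$ there is a sample point of low estimated density. By the choice of the radius, one of the removed balls reaches this sample point. That ball can barely enter $G(t)$, so it must cover almost all of the normal segment. Since it does not cover $x$, the segment is short. The computation consists of evaluating one affine function at three points.

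The other ingredients are known, and we prove them in the form needed. Tangent balls obtained from a Lipschitz gradient go back to Theorem 2 in \cite{wal}. The union bound over small caps is the method of \cite{dum} and of Lemma 3 in \cite{wal}; see also the unavoidable families of \cite{pat}. The affine function is a form of Stewart's theorem in elementary geometry. Beyond calculus and the Borel--Cantelli lemma, the main theorem uses only Bernstein's inequality.

Section \ref{s:sel} gives the assumptions, the estimator and three preliminary facts. The rates are stated in Section \ref{s:cons} and discussed in Section \ref{s:concl}. Section \ref{s:proofs} contains the proofs. The appendix concerns a bias condition, (K3) below, which is used in \cite{rs19} without being listed among the hypotheses.

\section{Selection of the smoothing parameter}\label{s:sel}

We keep the notation of \cite{rs19}. The level $t$ ranges over an interval $[l,u]$.

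\begin{description}
\item[A.] \begin{enumerate}
\item[(A1)] $l\leq u<\sup f<\infty$.
\item[(A2)] For some $\zeta>0$, the set $G(u+\zeta)$ is bounded, and $\overline{G(l-\zeta)}\setminus\interior G(u+\zeta)$ lies in a bounded open set $U$ on which $f$ is of class $\mathcal{C}^p$, $p\geq1$.
\item[(A3)] On $U$, $\|\nabla f\|\geq m>0$ and $\nabla f$ is Lipschitz with constant $k>0$.
\end{enumerate}
\item[D.] $D_n=M(\log n/n)^{p/(d+2p)}$, where $M$ is a sufficiently large constant.
\item[K.] \begin{enumerate}
\item[(K1)] $K$ is continuous, with bounded support and finite variation. Its integral is one and its moments of orders $1,\dots,p-1$ vanish.
\item[(K2)] $h\asymp(\log n/n)^{1/(d+2p)}$.
\item[(K3)] Put $\bar f_n(x)=\mathbb{E}f_n(x)$. For some $w>0$ and all large $n$, $\bar f_n\geq u+w$ on $\{f>u+\zeta/2\}$ and $\bar f_n\leq l-w$ on $\{f<l-\zeta/2\}$.
\end{enumerate}
\end{description}

Condition (K3) is automatic if $K\geq0$, and also if $f$ is uniformly continuous. It follows from Propositions A.1 and A.2 in \cite{rs19}, on which the original proof is built, so it excludes no case in which that proof applies. For a signed kernel and an irregular density it may fail, and then the theorem itself may be false. These claims are proved in the appendix.

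Under (A), $G(l-\zeta)$ is bounded, and so $l-\zeta>0$. Each point outside $U$ has a neighbourhood on which $f\geq u+\zeta$, or one on which $f<l-\zeta$. Hence $\{f>s\}$ and $\{f<s\}$ are open for $l-\zeta<s<u+\zeta$. In particular, $G(t)$ is compact, and so is the band
\[
S=\{l-\zeta/2\leq f\leq u+\zeta/2\}.
\]
The band lies in the open set $V=\{l-\zeta<f<u+\zeta\}\subset U$. Fix $R\in(0,m/k]$ such that $S\oplus B_{2R}[0]\subset V$. Put $\Lambda=\sup_U\|\nabla f\|<\infty$, and let $\eta=-\nabla f/\|\nabla f\|$ be the outer unit normal.

\begin{definition}[\cite{rs14,rs19}]\label{d:est}
For $t>0$, let
\begin{gather*}
\Xn^+(t)=\{X\in\Xn:f_n(X)\geq t+D_n\},\quad \Xn^-(t)=\{X\in\Xn:f_n(X)<t-D_n\},\\
\hat r_0(t)=\sup\{\gamma>0:C_\gamma(\Xn^+(t))\cap\Xn^-(t)=\emptyset\}\in(0,\infty].
\end{gather*}
Given $\nu\in(0,1]$, the estimator of $G(t)$ is $\hat G_n(t)=C_{\nu\hat r_0(t)}(\Xn^+(t))$.
\end{definition}

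The first proposition places a ball on each side of a level surface.

\begin{proposition}\label{p:geom}
Assume (A). If $b\in S$ and $0\leq\beta\leq R$, then
\begin{align*}
f&\geq f(b)+m\beta/2\quad\text{on }B_{R-\beta}[b-R\eta(b)],\\
f&\leq f(b)-m\beta/2\quad\text{on }B_{R-\beta}[b+R\eta(b)].
\end{align*}
If $t\in[l,u]$ and $b$ is a point of $G(t)$ nearest to some $x\notin G(t)$, then $f(b)=t$ and $x=b+\|x-b\|\eta(b)$.
\end{proposition}

The next two say that the labels are correct and that small balls detect them. \emph{Eventually} means with probability one, for all $n$ beyond a random index that does not depend on the levels, centres or radii being quantified.

\begin{proposition}\label{p:labels}
Assume (A), (D) and (K). Eventually, for all $t\in[l,u]$,
\[
\Xn\cap G(t+2D_n)\subset\Xn^+(t)\subset G(t),\qquad \Xn\setminus G(t-2D_n)\subset\Xn^-(t)\subset G(t)^c .
\]
\end{proposition}

\begin{proposition}\label{p:balls}
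Assume (A), (D) and (K), and fix $\rho\in(0,R]$. There are positive numbers $\delta_n=O(a_n)$ such that, eventually, for all $t\in[l,u]$ and $z\in\R^d$:
\begin{enumerate}
\item[(a)] if $B_\rho[z]$ meets $G(t+\delta_n)$, then $B_\rho(z)$ meets $\Xn^+(t)$;
\item[(b)] if $B_\rho[z]$ meets both $S$ and $\{f\leq t-\delta_n\}$, then $B_\rho(z)$ meets $\Xn^-(t)$.
\end{enumerate}
\end{proposition}

\section{Consistency results}\label{s:cons}

\subsection{A lower bound for the smoothing parameter}

The following bound takes the place of the uniform consistency of $\hat r_0(t)$, Theorem 3.1 in \cite{rs19}, which we neither use nor reprove.

\begin{proposition}\label{p:radius}
Assume (A), (D) and (K). Eventually, $\hat r_0(t)\geq R$ for all $t\in[l,u]$.
\end{proposition}

\subsection{Convergence rates for the level set estimator}

\begin{theorem}\label{t:main}
Assume (A), (D) and (K), and let $a_n$ be given by (\ref{rate}). For each $r_*>0$ there is a constant $c$ such that, eventually,
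\[
d_H\big(C_\gamma(\Xn^+(t)),G(t)\big)+d_\mu\big(C_\gamma(\Xn^+(t)),G(t)\big)\leq c\,a_n
\]
for all $t\in[l,u]$ and all $\gamma$ with $r_*\leq\gamma\leq\hat r_0(t)$. In particular, for each $\nu\in(0,1]$, almost surely,
\[
\sup_{t\in[l,u]}d_H(\hat G_n(t),G(t))=O(a_n),\qquad \sup_{t\in[l,u]}d_\mu(\hat G_n(t),G(t))=O(a_n).
\]
\end{theorem}

For $\nu<1$ and nonconvex level sets, the last display is Theorem 3.2 in \cite{rs19}. Its companion for a prescribed probability content, Theorem 3.3 there, follows. Let $\Prob_n$ be the empirical measure and let $\hat f_\tau=\sup\{t>0:\Prob_n(\hat G_n(t))\geq1-\tau\}$.

\begin{corollary}\label{c:tau}
Assume (A), (D) and (K). Let $\nu\in(0,1)$, and let $0<\tau_1\leq\tau_2<1$ satisfy $l<f_{\tau_1}$ and $f_{\tau_2}<u$. Then, almost surely,
\[
\sup_{\tau\in[\tau_1,\tau_2]}\Big\{d_H(\hat G_n(\hat f_\tau),L(\tau))+d_\mu(\hat G_n(\hat f_\tau),L(\tau))\Big\}=O(a_n).
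\]
\end{corollary}

\section{Conclusions and extensions}\label{s:concl}

The rates depend on only two properties of the radius: it stays away from zero, and it separates the two subsamples. Three extensions of the original statement result. The value $\nu=1$, for which \cite{rs19} gives no guarantee, is admissible. Convex level sets need no separate treatment. Finally, the bound holds for all radii in $[r_*,\hat r_0(t)]$ at once, so any numerical approximation of $\hat r_0(t)$ from below that stays above $r_*$ inherits it.

The pilot estimator enters only through Proposition \ref{p:labels}. It may therefore be replaced by any other estimator for which those inclusions hold with $D_n$ as in (D).

\section{Proofs}\label{s:proofs}

We use Taylor's inequality: if the segment from $x$ to $y$ lies in $U$, then
\begin{equation}\label{taylor}
|f(y)-f(x)-\langle\nabla f(x),y-x\rangle|\leq\tfrac k2\|y-x\|^2 .
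\end{equation}
The positive constants $c_1,c_2,\dots$ do not depend on $n$, $t$ or $\gamma$.

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:geom}:}

\smallskip
Both balls lie in $B_{2R}[b]\subset U$, and $k\leq\|\nabla f(b)\|/R$. For $y$ in the first ball, (\ref{taylor}) gives
\[
f(y)-f(b)\geq\|\nabla f(b)\|\,\frac{R^2-\|y-b+R\eta(b)\|^2}{2R}\geq m\,\frac{R^2-(R-\beta)^2}{2R}\geq\frac{m\beta}{2}.
\]
The second inequality is the same computation for $-f$.

A nearest point $b$ satisfies $f(b)=t$ because $\{f>t\}$ is open. The ball $B_{\|x-b\|}(x)$ misses $G(t)$, which contains $B_R[b-R\eta(b)]$. Both spheres pass through $b$, so they are externally tangent there. Thus $x-b$ has direction $\eta(b)$.\qed

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:labels}:}

\smallskip
We need to control $f_n$ only at the $n$ sample points. Bernstein's inequality \cite[Chapter 2]{blm} states that the mean of $j$ i.i.d.\ centred variables, bounded by $B$ and with variance at most $v$, exceeds $\sigma$ in modulus with probability at most $2\exp\{-j\sigma^2/(2v+2B\sigma/3)\}$.

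Condition on $X_i=x$. The $n-1$ variables $h^{-d}K((x-X_j)/h)$, $j\neq i$, have expectation $\bar f_n(x)$. Their size and their variance are $O(h^{-d})$ uniformly in $x$, since $f$ and $K$ are bounded and $K$ has bounded support. For fixed $N$ and large $n$, their mean is therefore within $Nh^p$ of $\bar f_n(x)$, except with probability $2\exp(-c_1N^2nh^{d+2p})$, where $c_1$ does not depend on $N$. By (K2), this is at most $2n^{-3}$ if $N$ is large enough. Restoring the term $j=i$ changes the mean by $O(1/(nh^d))=o(h^p)$. A union bound over $i$ and the Borel--Cantelli lemma show that, eventually,
\begin{equation}\label{conc}
\max_{i\leq n}|f_n(X_i)-\bar f_n(X_i)|\leq 2Nh^p .
\end{equation}

Taylor's formula on the compact set $S\oplus B_{2R}[0]$ and (K1) give $\sup_S|\bar f_n-f|=O(h^p)$. So, for $M$ large enough, eventually $|f_n(X_i)-f(X_i)|\leq D_n$ whenever $X_i\in S$. This gives the inclusions for the points in $S$. By (K3) and (\ref{conc}), eventually the points with $f(X_i)>u+\zeta/2$ have $f_n(X_i)\geq u+D_n$, and those with $f(X_i)<l-\zeta/2$ have $f_n(X_i)<l-D_n$. This gives the inclusions for the remaining points.\qed

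\bigskip
\noindent\textbf{Proof of Proposition \ref{p:balls}:}

\smallskip
Let $\epsilon=\epsilon_n=(N'\log n/n)^{2/(d+1)}$, with $N'$ to be chosen, and take $n$ so large that $\epsilon\leq\rho$. For a unit vector $e$, consider the cap
\[
\Gamma(z,e)=\{y\in B_\rho(z):\langle y-z,e\rangle>\rho-\epsilon\}.
\]

\noindent\underline{Step 1:} \emph{Eventually, every cap $\Gamma(z,e)\subset G(l-\zeta)$ contains a sample point.}

The centres of these caps lie in a fixed bounded set. Choose a deterministic family of $O(\epsilon^{-2d})=O(n^4)$ pairs $(z',e')$, with $\|e'\|=1$, such that each relevant $(z,e)$ has a representative with $\|z-z'\|\leq\epsilon/4$ and $\rho\|e-e'\|\leq\epsilon/4$. By the triangle inequality, $\Gamma(z,e)$ contains
\[
\Gamma'=\{y\in B_{\rho-\epsilon/4}(z'):\langle y-z',e'\rangle>\rho-\epsilon/2\}.
\]
This set contains an open cone of height $\epsilon/4$ and base radius $\sqrt{\rho\epsilon}/2$, so $\mu(\Gamma')\geq c_2\epsilon^{(d+1)/2}$. If $\Gamma'\subset G(l-\zeta)$, it misses $\Xn$ with probability at most $\exp\{-(l-\zeta)c_2N'\log n\}$, which is at most $n^{-6}$ for $N'$ large enough. A union bound and the Borel--Cantelli lemma prove the claim.

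\smallskip
\noindent\underline{Step 2:} \emph{Parts (a) and (b) hold with $\delta_n=2D_n+(\Lambda+k\rho)\epsilon_n$.}

Suppose that $B_\rho[z]$ meets $S$, so that it lies in $V$. Let $x$ be a point where $f$ attains its maximum, or its minimum, on this ball. Since $\nabla f\neq0$, we have $x=z+\rho e$ for a unit vector $e$ parallel to $\nabla f(x)$. By Step 1 there is a sample point $X\in\Gamma(z,e)$. It satisfies
\[
0<\langle x-X,e\rangle<\epsilon,\qquad \|x-X\|^2<2\rho\langle x-X,e\rangle<2\rho\epsilon ,
\]
so (\ref{taylor}) gives $|f(X)-f(x)|<(\Lambda+k\rho)\epsilon$. In case (a), the maximum yields $f(X)>t+2D_n$. In case (b), the minimum yields $f(X)<t-2D_n$. Proposition \ref{p:labels} then gives $X$ the required label.

There remains case (a) for a ball that misses $S$. Being connected, this ball lies in $\{f>u+\zeta/2\}$. It contains a sample point by Step 1, and that point is in $\Xn^+(t)$ by Proposition \ref{p:labels}.\qed

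\bigskip
\noindent\textbf{Proof of Proposition \ref{p:radius}:}

\smallskip
By Proposition \ref{p:labels}, it suffices to put each $y\notin G(t)$ in an open ball of radius $R$ that misses $G(t)$. If $d(y,G(t))\geq R$, take $B_R(y)$. Otherwise take $B_R(b+R\eta(b))$, where $b$ is a point of $G(t)$ nearest to $y$. By Proposition \ref{p:geom}, this ball contains $y$ and $f<t$ on it.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{t:main}:}

\smallskip
The second assertion follows from the first and Proposition \ref{p:radius}, with $r_*=\nu R$. For the first, put $\rho=\min\{r_*,R/2\}$, take $\delta=\delta_n$ from Proposition \ref{p:balls}, and put $\beta=2\delta/m=O(a_n)$. Let $n$ be so large that the conclusions of Propositions \ref{p:labels} and \ref{p:balls} hold and
\[
\beta\leq\rho/2,\qquad 64\beta<R,\qquad \delta+64\Lambda\beta\leq\zeta/2 .
\]
The rest of the argument is deterministic. Fix $t\in[l,u]$ and $\gamma\in[r_*,\hat r_0(t)]$, and write $H=C_\gamma(\Xn^+(t))$. Steps 1 and 2 show that
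\begin{equation}\label{sandwich}
G(t+\delta)\subset H\subset G(t)\oplus B_{64\beta}[0].
\end{equation}
These inclusions pass to unions, so we may assume that $\gamma<\infty$.

\smallskip
\noindent\underline{Step 1:} \emph{The inner inclusion.}

An open ball of radius $\gamma$ is a union of open balls of radius $\rho$. If it misses $\Xn^+(t)$, it therefore misses $G(t+\delta)$, by Proposition \ref{p:balls}(a). Hence $G(t+\delta)\subset H$.

\smallskip
\noindent\underline{Step 2:} \emph{The outer inclusion.}

Let $x\in H\setminus G(t)$ and $s=d(x,G(t))$. Then $s<\gamma$, because $B_\gamma(x)$ must meet $\Xn^+(t)\subset G(t)$. Let $b$ be a point of $G(t)$ nearest to $x$, and write $b_v=b+v\eta(b)$ for $v\in\R$. By Proposition \ref{p:geom},
\[
x=b_s,\qquad B_{R-\beta}[b_{-R}]\subset G(t+\delta),\qquad f(b_\beta)\leq t-\delta .
\]
The ball $B_\rho[b_{\beta-\rho}]$ contains both $b\in S$ and $b_\beta$. By Proposition \ref{p:balls}(b), it contains a point $Y\in\Xn^-(t)$. There is a centre $z$ with
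\[
\|z-Y\|\leq\gamma\leq d(z,\Xn^+(t)).
\]
For $\gamma<\hat r_0(t)$ this holds because $Y\notin H$. For $\gamma=\hat r_0(t)$, take a limit point of the centres obtained for radii increasing to $\gamma$.

The ball $B_\gamma(z)$ misses $G(t+\delta)$ by Step 1, has $Y$ in its closure, and does not contain $x\in H$. These three facts give, in the same order,
\[
\|z-b_{-R}\|\geq\gamma+R-\beta,\qquad \|z-b_{\beta-\rho}\|\leq\gamma+\rho,\qquad \|z-b_s\|\geq\gamma .
\]
Now consider
\[
\psi(v)=\|z-b_v\|^2-(\gamma-\beta-v)^2 .
\]
The terms in $v^2$ cancel, so $\psi$ is affine. Since $s<\gamma$ and $2\beta\leq\rho\leq\gamma$, the three inequalities yield
\begin{align*}
\psi(-R)&\geq0,\\
\psi(\beta-\rho)&\leq(\gamma+\rho)^2-(\gamma+\rho-2\beta)^2\leq8\beta\gamma,\\
\psi(s)&\geq(s+\beta)(2\gamma-\beta-s)\geq s\gamma/2 .
\end{align*}
We have $\beta-\rho=\lambda s+(1-\lambda)(-R)$, where $\lambda=(R-\rho+\beta)/(R+s)$ lies between $R/(2(R+s))$ and $1$. Therefore
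\[
8\beta\gamma\geq\psi(\beta-\rho)\geq\lambda\psi(s)\geq\frac{\gamma}{4}\,\frac{Rs}{R+s}\geq\frac{\gamma}{8}\min\{R,s\}.
\]
The radius $\gamma$ cancels. As $64\beta<R$, we obtain $s\leq64\beta$, which proves (\ref{sandwich}).

\smallskip
\noindent\underline{Step 3:} \emph{The two distances.}

If $x\in G(t)\setminus H$, then $t\leq f(x)<t+\delta$. So $x\in S$, and Proposition \ref{p:geom} gives $x-\beta\eta(x)\in G(t+\delta)\subset H$. Together with (\ref{sandwich}), this shows that $d_H(H,G(t))\leq64\beta$.

If $x\in H\setminus G(t)$, then $x$ is within $64\beta$ of a point where $f=t$, so $|f(x)-t|\leq64\Lambda\beta$. Hence $H\triangle G(t)\subset\{|f-t|\leq\delta+64\Lambda\beta\}$. Cover $S$ by finitely many open axis-parallel cubes in $U$, on each of which some partial derivative of $f$ has modulus at least $m/(2\sqrt d)$. Fubini's theorem in each cube gives
\begin{equation}\label{band}
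\mu\{|f-t|\leq\sigma\}\leq c_3\sigma\qquad\text{for } t\in[l,u],\ 0\leq\sigma\leq\zeta/2 .
\end{equation}
Thus $d_\mu(H,G(t))\leq c_3(\delta+64\Lambda\beta)=O(a_n)$.\qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{c:tau}:}

\smallskip
Let $Q(t)=\Prob(G(t))$ and $l\leq s<s'\leq u$. Fix a ball inside the nonempty open set $\{f>u\}$. Every line through this ball parallel to the first axis contains a segment on which $f$ passes from $s'$ to $s$ while staying between these values. The segment has length at least $(s'-s)/\Lambda$, and $f\geq l$ on it. By Fubini's theorem,
\[
Q(s)-Q(s')\geq c_4(s'-s).
\]
The Dvoretzky--Kiefer--Wolfowitz inequality \cite{mas}, applied to the real variables $f(X_i)$, states that $\sup_t|\Prob_n(G(t))-Q(t)|>\sigma$ has probability at most $2e^{-2n\sigma^2}$. Since $p/(d+2p)<1/2$, this supremum is eventually at most $D_n$.

Put $t_\pm=f_\tau\pm(3+1/c_4)D_n$. For large $n$, both values lie in $[l,u]$ for all $\tau\in[\tau_1,\tau_2]$. As $\nu<1$, the set $\hat G_n(t)$ contains $\Xn^+(t)$ and misses $\Xn^-(t)$ for every $t>0$. Moreover, $\Xn^-(t)$ increases with $t$. So Proposition \ref{p:labels} gives, eventually, for every $t\geq t_+$,
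\begin{align*}
\Prob_n(\hat G_n(t_-))&\geq Q(t_-+2D_n)-D_n\geq Q(f_\tau)\geq1-\tau,\\
\Prob_n(\hat G_n(t))&\leq Q(t_+-2D_n)+D_n\leq Q(f_\tau+D_n)<1-\tau .
\end{align*}
Hence $t_-\leq\hat f_\tau\leq t_+$. By Proposition \ref{p:geom} and (\ref{band}), both distances between $G(\hat f_\tau)$ and $G(f_\tau)$ are $O(D_n)$, uniformly in $\tau$. Theorem \ref{t:main} at $t=\hat f_\tau$ and the triangle inequality finish the proof.\qed

\appendix

\section{The bias condition (K3)}

Throughout this appendix, (A), (D), (K1) and (K2) are in force.

\medskip
\noindent\underline{Cases in which it holds.} If $f$ is uniformly continuous, then $\bar f_n\to f$ uniformly, and (K3) follows.

Suppose instead that $K\geq0$. The compact sets $G(u+\zeta/2)$ and $G(l-\zeta/4)$ lie in the open sets $\{f>u+\zeta/4\}$ and $\{f>l-\zeta/2\}$, respectively. For small $h$, therefore, $\bar f_n(x)$ is an average of values above $u+\zeta/4$ when $f(x)>u+\zeta/2$, and of values below $l-\zeta/4$ when $f(x)<l-\zeta/2$. So (K3) holds with $w=\zeta/4$.

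\medskip
\noindent\underline{Its place in the original proof.} Propositions A.1 and A.2 in \cite{rs19}, quoted there from \cite{wal}, together assert that for some $w'>0$, eventually, $f_n>u+w'$ on $\{f>u+\zeta/2\}$ and $f_n<l-w'$ on $\{f<l-\zeta/2\}$. Since $\sup_x\operatorname{Var}f_n(x)\to0$, Chebyshev's inequality shows that this assertion implies (K3) with $w=w'/2$.

\medskip
\noindent\underline{It cannot be dropped.} Let $d=1$ and $p=3$. Let $K$ be any even kernel supported in $[-1,1]$ that satisfies (K1), and put $F(v)=\int_{-1}^vK$. Then $F(0)=1/2$ and
\[
\int_0^12v(1-F(v))\,dv=\int_0^1v^2K(v)\,dv=0 .
\]
Hence $F\geq1+\kappa$ on some interval $J\subset(0,1)$, for some $\kappa>0$. Choose $\theta<1/2$ with $\theta(1+\kappa)>1/2$, and consider the density
\[
f(x)=\alpha\Big\{\big(1-(x+2)^2\big)_++\big(1-(x-2)^2\big)_++\theta\,\mathbb{I}_{[10,11]}(x)\Big\},
\]
where $\alpha$ is the normalizing constant. Assumption (A) holds with $l=u=\alpha/2$ and $\zeta$ small. The set $G(l)$ is the union of two disjoint compact intervals in $[-3,3]$.

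For small $h$, we have $\bar f_n\geq\alpha\theta(1+\kappa)>l$ on the interval $10+hJ$. This interval has probability of order $h$, so it eventually contains a sample point. By (\ref{conc}), whose proof does not use (K3), that point eventually belongs to $\Xn^+(l)$. Thus, eventually, $d_H(C_\gamma(\Xn^+(l)),G(l))\geq7$ for every radius $\gamma$.

\end{document}
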